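\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the stability of peakons for the generalized modified Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Liu, Liu and Qu showed that the peakons of the generalized modified Camassa--Holm equation are orbitally stable in $H^1(\R)$ among strong solutions with nonnegative momentum. We give a short proof of this theorem. One pointwise inequality, the same for every order of the nonlinearity, bounds the Hamiltonian from both sides in terms of the energy and the maximum of the solution. The proof also gives a stronger conclusion: the distance to the translates of a peakon never exceeds $2\sqrt2$ times its initial value. No smallness is required, and no higher Sobolev norm enters the estimate.
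\end{abstract}

\section{Introduction}

The Camassa--Holm (CH) equation
\[
y_t+uy_x+2u_xy=0,\qquad y=u-u_{xx},
\]
is an integrable model for shallow water waves \cite{CH,FF}. Its solitary waves $ce^{-|x-ct|}$, the \emph{peakons}, have a corner at the crest. Their orbital stability in $H^1(\R)$ is due to Constantin and Strauss \cite{CS}, who observed that, at fixed energy, the distance from a function to the translates of a peakon depends only on its maximum $M$. To control $M$, they wrote two conserved quantities, up to terms depending only on $M$, as $\int g^2dx$ and $\int hg^2dx$ with suitable auxiliary functions $g$ and $h$.

The modified CH (mCH) equation
\[
y_t+\big((u^2-u_x^2)y\big)_x=0,\qquad y=u-u_{xx},
\]
has peakons as well \cite{GLOQ}. Qu, Liu and Liu \cite{QLL} proved their stability by the same method, with $h$ quadratic in $u$ and $u_x$. See also \cite{LY}, and \cite{CDL} for a result without a sign condition on the momentum $y$.

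Our subject is the generalized modified CH (gmCH) equation of Anco and Recio \cite{AR},
\begin{equation}\label{gmch}
y_t+(w^ny)_x=0,\qquad y=u-u_{xx},\qquad w=u^2-u_x^2,
\end{equation}
where $n\ge1$ is an integer. It conserves
\begin{equation}\label{EF}
E(u)=\int_\R(u^2+u_x^2)\,dx=\int_\R uy\,dx,\qquad F(u)=\int_\R w^n\,uy\,dx.
\end{equation}
Guo, Liu, Liu and Qu \cite[Theorem 3.1]{GLLQ} proved that a strong solution with $y\ge0$ which starts within $\varepsilon$ of a peakon in $H^1$ stays within $O(\varepsilon^{1/4})$ of its translates. Their constant depends on the $H^s$ norm of the initial datum, $s>5/2$. With $\kappa=\int_0^1(1-r^2)^ndr$, their main inequality can be written as
\begin{equation}\label{old}
F(u)-2\kappa M^{2n+2}\le(n+1)\kappa\,M^{2n}\big(E(u)-2M^2\big).
\end{equation}
To obtain it, they expand $F$ in powers of $u$ and $u_x$, find a polynomial $h$ of degree $2n$ from a recurrence, and bound $h$ through a series of binomial identities. They then estimate the difference between $F(u)$ and the value of $F$ at the peakon, and analyze a polynomial in $M$ near a double root. This scheme has since been applied to another higher-order equation in \cite{QYG}.

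Two recent papers on related equations work instead with the conserved mass $\int y\,dx$. Liu, Luo, Wang and Yin \cite{LLWY} treat periodic peakons through bounds of the type $E\le M\int y\,dx$, and Chen and Qiao \cite{CQ} treat the $b$-family with data close to a peakon in $H^1\cap L^1$. Under the hypotheses of \cite{GLLQ}, however, the mass can be arbitrarily large or infinite.

We keep $E$ and $F$ in the form \eqref{EF}, as integrals against the same nonnegative density $uy$. This density satisfies the pointwise bound
\begin{equation}\label{point-intro}
uy\ge M^2\,\Big|\partial_x\sqrt{1-w/M^2}\,\Big|
\end{equation}
wherever $w<M^2$. Integrating it with the weights $w^n$ and $M^{2n}-w^n$ gives
\begin{equation}\label{new}
0\le F(u)-2\kappa M^{2n+2}\le M^{2n}\big(E(u)-2M^2\big).
\end{equation}
Since $(n+1)\kappa\ge4/3$, the upper bound improves \eqref{old}. Stability follows by using the lower bound at time $0$ and the upper bound at time $t$. The auxiliary functions, the expansion of $F$, the continuity estimate for $F$ and the analysis of the double root are all avoided.

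The reduction to the maximum (Lemma \ref{lem:dist}), and the plan of controlling the maximum by two conserved quantities, come from \cite{CS}. The facts in Section 2 are also known \cite{AR,GLOQ,GLLQ,YLZ}. To our knowledge, \eqref{point-intro}, \eqref{new} and the resulting linear stability estimate are new. The only result on \eqref{gmch} that we use without proof is local well-posedness.

Section 2 collects the basic properties of strong solutions. Section 3 states and proves the stability theorem. A short verification of the conservation laws is given in the appendix, Section 4.

\medskip
\noindent\emph{Notation.} All functions are real valued, and $\|u\|_{H^1}^2=E(u)$. The letters $y$ and $w$ always denote the functions associated with $u$ in \eqref{gmch}.

\section{Preliminaries}

The following result provides the solutions that we study.

\begin{lemma}[\cite{YLZ}; see \cite{GLOQ} for $n=1$]\label{lem:lwp}
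For each $u_0\in H^s(\R)$, $s>5/2$, equation \eqref{gmch} has a unique maximal solution
\[
u\in C([0,T);H^s(\R))\cap C^1([0,T);H^{s-1}(\R)),\qquad 0<T\le\infty,
\]
with $u(0)=u_0$.
\end{lemma}

By Sobolev embedding, a function $u\in H^s(\R)$ with $s>5/2$ is of class $C^2$, and $u,u_x,u_{xx}$ tend to zero at infinity. We will repeatedly use the standard identity
\begin{equation}\label{wx}
w_x=2u_xy.
\end{equation}

\begin{lemma}\label{lem:sign}
If $y_0=(1-\partial_x^2)u_0\ge0$, then the solution in Lemma \ref{lem:lwp} satisfies $y\ge0$ on $[0,T)\times\R$.
\end{lemma}

\begin{proof}
Fix $t_1\in(0,T)$ and $0\le\psi\in C_c^\infty(\R)$. The velocity $w^n$ and its $x$-derivative are continuous and bounded on $[0,t_1]\times\R$. Hence the flow
\[
q_t(t,x)=w^n(t,q(t,x)),\qquad q(0,x)=x,
\]
is a $C^1$ family of diffeomorphisms of $\R$. Define $\phi$ by $\phi(t,q(t,x))=\psi(q(t_1,x))$. It is a nonnegative $C^1$ function with compact support in $[0,t_1]\times\R$, and it satisfies $\phi_t+w^n\phi_x=0$ and $\phi(t_1,\cdot)=\psi$. Since $y$ and $w^ny$ are continuous, we may test \eqref{gmch} with $\phi$. This gives
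\[
\int_\R y(t_1,x)\psi(x)\,dx=\int_\R y_0(x)\phi(0,x)\,dx\ge0.\qedhere
\]
\end{proof}

The peakon of speed $c>0$ is the traveling wave $\varphi_c(x-ct)$, where
\begin{equation}\label{peakon}
\varphi_c(x)=ae^{-|x|},\qquad c=\kappa a^{2n},\qquad a>0,
\end{equation}
and
\[
\kappa=\int_0^1(1-r^2)^n\,dr=1-\sum_{k=1}^n\frac{(-1)^{k+1}}{2k+1}\binom nk.
\]
It is a weak solution of \eqref{gmch} \cite{AR,GLLQ}, although only its shape matters below. Wallis' formula $\kappa=\frac23\cdot\frac45\cdots\frac{2n}{2n+1}$ shows that
\begin{equation}\label{wallis}
(n+1)\kappa=\frac43\cdot\frac65\cdots\frac{2n+2}{2n+1}\ge\frac43.
\end{equation}

Finally, we need the two conservation laws, which are checked in Section 4.

\begin{lemma}\label{lem:cons}
For the solution in Lemma \ref{lem:lwp}, $E(u(t))$ and $F(u(t))$ are independent of $t\in[0,T)$.
\end{lemma}

\section{Stability of peakons}

We prove the stability theorem in the following form.

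\begin{theorem}\label{thm}
Let $n\ge1$ and $c>0$, and let $\varphi_c$ be given by \eqref{peakon}. Suppose that $u_0\in H^s(\R)$, $s>5/2$, and that $y_0=(1-\partial_x^2)u_0$ is nonnegative and not identically zero. Let $u$ be the solution of \eqref{gmch} with datum $u_0$ and maximal existence time $T$, and let $\xi(t)$ be any maximum point of $u(t,\cdot)$. Then
\begin{equation}\label{main}
\sup_{t\in[0,T)}\big\|u(t,\cdot)-\varphi_c(\cdot-\xi(t))\big\|_{H^1}\le2\sqrt2\,\|u_0-\varphi_c\|_{H^1}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 3.1 of \cite{GLLQ} assumes in addition that $\|u_0-\varphi_c\|_{H^1}<\varepsilon<(3-2\sqrt2)a$. It bounds the left side of \eqref{main} by a constant multiple of
\[
\sqrt{3a\varepsilon+4a\sqrt{A\varepsilon}},\qquad A=A(n,c,\|u_0\|_{H^s})>0.
\]
In that range $8\varepsilon^2<3a\varepsilon$, so \eqref{main} gives this bound with constant $1$ and any $A\ge0$. Both theorems concern the solution only during its lifespan $[0,T)$.
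\end{remark}

The proof uses three lemmas. The first is the identity of Constantin and Strauss \cite{CS}.

\begin{lemma}\label{lem:dist}
Let $u\in H^1(\R)$ and $b=\sqrt{E(u)/2}$. For every $\xi\in\R$,
\[
\|u-\varphi_c(\cdot-\xi)\|_{H^1}^2=2(b-a)^2+4a\big(b-u(\xi)\big).
\]
\end{lemma}

\begin{proof}
Since $(1-\partial_x^2)e^{-|x|}=2\delta_0$, we have $\langle u,\varphi_c(\cdot-\xi)\rangle_{H^1}=2au(\xi)$ and $\|\varphi_c\|_{H^1}^2=2a^2$. Both sides therefore equal $2b^2+2a^2-4au(\xi)$.
\end{proof}

The second lemma is the main step. It concerns a single function and does not use the equation.

\begin{lemma}\label{lem:key}
Let $u\in H^s(\R)$, $s>5/2$, with $y\ge0$ and $u\not\equiv0$. Then $u$ attains a positive maximum $M$, and
\begin{equation}\label{key}
0\le F(u)-2\kappa M^{2n+2}\le M^{2n}\big(E(u)-2M^2\big).
\end{equation}
\end{lemma}

\begin{proof}
From $(1\mp\partial_x)(u\pm u_x)=y$ we get
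\[
(u\pm u_x)(x)=\int_0^\infty e^{-r}y(x\pm r)\,dr\ge0.
\]
Thus $|u_x|\le u$. In particular $u$ attains a maximum $M>0$, and $0\le w\le u^2\le M^2$. Define
\[
\sigma=\sqrt{1-w/M^2}\in[0,1].
\]
Then $M^2\sigma\sigma_x=-u_xy$ wherever $\sigma>0$, by \eqref{wx}. Moreover,
\[
u_x^2=u^2-w\le u^2-\frac{u^2}{M^2}\,w=u^2\sigma^2.
\]
Since $y\ge0$, these two facts give
\begin{equation}\label{point}
M^2|\sigma_x|\le uy\qquad\text{wherever }\sigma>0.
\end{equation}

The continuous function $\sigma$ vanishes at each maximum point of $u$ and tends to $1$ at $\pm\infty$. Let $\xi_-\le\xi_+$ be its smallest and largest zeros. On each of the intervals $(-\infty,\xi_-)$ and $(\xi_+,\infty)$, it is positive and $C^1$, with limit $0$ at one end and $1$ at the other. As $uy\ge0$ everywhere, \eqref{point} implies that, for every continuous $G\ge0$ on $[0,1]$,
\[
\int_\R G(\sigma)\,uy\,dx\ge M^2\int_{\R\setminus[\xi_-,\xi_+]}G(\sigma)|\sigma_x|\,dx\ge2M^2\int_0^1G(r)\,dr.
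\]
Take $G(r)=(1-r^2)^n$, and then $G(r)=1-(1-r^2)^n$. Because $(1-\sigma^2)^n=w^n/M^{2n}$, we obtain from \eqref{EF}
\[
\frac{F(u)}{M^{2n}}\ge2\kappa M^2,\qquad E(u)-\frac{F(u)}{M^{2n}}\ge2(1-\kappa)M^2.
\]
These are the two inequalities in \eqref{key}.
\end{proof}

The third lemma compares the maximum at time $t$ with the maximum at time $0$.

\begin{lemma}\label{lem:height}
Under the hypotheses of Theorem \ref{thm}, put $b=\sqrt{E(u_0)/2}$ and $M(t)=\max_xu(t,x)$. Then
\[
b-M(t)\le8\big(b-M(0)\big),\qquad t\in[0,T).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:sign} and \ref{lem:cons}, we have $y(t,\cdot)\ge0$ and $E(u(t))=2b^2>0$, so Lemma \ref{lem:key} applies at every time. Write $M=M(t)$ and $M_0=M(0)$. Both lie in $(0,b]$, by \eqref{key}. The lower bound in \eqref{key} at time $0$ and the upper bound at time $t$ give
\[
\kappa M_0^{2n+2}\le\tfrac12F(u_0)=\tfrac12F(u(t))\le\kappa M^{2n+2}+M^{2n}(b^2-M^2).
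\]
By the convexity of $z\mapsto z^{n+1}$ on $[0,\infty)$,
\[
M_0^{2n+2}-M^{2n+2}\ge(n+1)M^{2n}(M_0^2-M^2).
\]
Together with \eqref{wallis}, this yields
\[
M_0^2-M^2\le\frac{b^2-M^2}{(n+1)\kappa}\le\frac34(b^2-M^2),
\]
so that $b^2-M^2\le4(b^2-M_0^2)$. Hence
\[
b(b-M)\le b^2-M^2\le4(b^2-M_0^2)\le8b(b-M_0).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
Let $t\in[0,T)$. By the conservation of $E$, Lemmas \ref{lem:dist} and \ref{lem:height}, and the inequality $u_0(0)\le M(0)$,
\begin{align*}
\|u(t,\cdot)-\varphi_c(\cdot-\xi(t))\|_{H^1}^2
&=2(b-a)^2+4a\big(b-M(t)\big)\\
&\le8\Big[2(b-a)^2+4a\big(b-u_0(0)\big)\Big]\\
&=8\,\|u_0-\varphi_c\|_{H^1}^2.\qedhere
\end{align*}
\end{proof}

\section{Appendix}

We derive the conservation laws from the Hamiltonian form of \eqref{gmch} found in \cite{AR}, at the regularity given by Lemma \ref{lem:lwp}.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:cons}}]
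Let $(\cdot,\cdot)$ be the inner product of $L^2(\R)$, and write \eqref{gmch} as
\[
u_t=-JN(u),\qquad J=\partial_x(1-\partial_x^2)^{-1},\qquad N(u)=w^ny.
\]
The operator $J$ is bounded and skew-adjoint on $L^2$, and $N$ is continuous from $H^2$ to $L^2$. Since $Jy=u_x$, identity \eqref{wx} gives
\[
\frac{d}{dt}E(u)=2(y,u_t)=2(u_x,N(u))=\int_\R w^nw_x\,dx=0.
\]

The functional $F$ is a continuous polynomial on $H^2$. For $u,v\in H^2$, its derivative $F'(u)v$ is the integral of
\[
w^nyv+2nw^{n-1}uy\,(uv-u_xv_x)+w^nu\,(v-v_{xx}).
\]
By \eqref{wx}, this expression equals
\[
(2n+2)\,w^nyv+\big(w^n(u_xv-uv_x)\big)_x.
\]
Therefore $F'(u)v=(2n+2)(N(u),v)$. Along the solution, it follows that
\[
\frac{F(u(t+\tau))-F(u(t))}{\tau}=(2n+2)\int_0^1\Big(N(u_\theta),\frac{u(t+\tau)-u(t)}{\tau}\Big)\,d\theta,
\]
where $u_\theta=(1-\theta)u(t)+\theta u(t+\tau)$. Since $u\in C([0,T);H^2)\cap C^1([0,T);L^2)$, we may let $\tau\to0$, and we find
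\[
\frac{d}{dt}F(u)=-(2n+2)\big(N(u),JN(u)\big)=0.\qedhere
\]
\end{proof}

\end{document}
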